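\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Extended Harper's model and a conservation law]{Point spectrum of extended Harper's model and a conservation law for Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, Jitomirskaya, and Marx proved that extended Harper's model has no eigenvalues in its self-dual regime, for every irrational frequency and almost every phase. We give a short, self-contained proof for the whole regime, which excludes only countably many phases. An eigenvector gives rise to an integrable Wronskian for the dual equation. We show that a quadratic form in consecutive Fourier coefficients of this Wronskian is conserved, and the Riemann--Lebesgue lemma then forces the Wronskian to vanish. The proof uses no rational approximation of the frequency, and it does not distinguish between singular and non-singular operators.
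\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Aubry--Andr\'e duality turns an eigenvector of a quasi-periodic operator into Bloch waves for a dual operator. When the dual operator has positive Lyapunov exponent, this is a standard way to rule out eigenvalues. When the exponent vanishes on both sides of the duality, a different obstruction is needed.

The latter situation occurs on an open set of couplings for \emph{extended Harper's model}, introduced by Thouless \cite{Thouless} for an electron in a magnetic field which hops along both the edges and the diagonals of a square lattice. Writing $e(x):=\mathrm{e}^{2\pi i x}$ and $t_n:=\theta+n\alpha$, the model is the Jacobi operator on $\ell^2(\Z)$ given by
\begin{gather}
(H_{\theta;\lambda,\alpha}u)_n=2\cos(2\pi t_n)\,u_n+c_\lambda(t_n)\,u_{n+1}+\overline{c_\lambda(t_{n-1})}\,u_{n-1},\label{eq_H}\\
c_\lambda(t)=\lambda_1\,e(-t-\tfrac{\alpha}{2})+\lambda_2+\lambda_3\,e(t+\tfrac{\alpha}{2}).\notag
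\end{gather}
Throughout, the frequency $\alpha$ is irrational, the phase $\theta$ is real, and the couplings $\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\R^3$ are normalized as usual by $\lambda_2\geq0$ and $\lambda_1+\lambda_3\geq0$. The \emph{self-dual regime} $\mathcal{SD}$ is the union of the two sets
\begin{align*}
\mathrm{III}&:=\{\lambda_1+\lambda_3\geq\max\{1,\lambda_2\},\ \lambda_2>0\},\\
\mathrm{L}_{\mathrm{II}}&:=\{0\leq\lambda_1+\lambda_3\leq1,\ \lambda_2=1\}.
\end{align*}
The second contains the critical almost Mathieu operator, $\lambda=(0,1,0)$. Our purpose is to give a simple proof of the main result of Avila, Jitomirskaya, and Marx.

\begin{theorem}[{\cite[Theorem 1.1]{AJM}}]\label{thm_AJM}
If $\alpha$ is irrational and $\lambda\in\mathcal{SD}$, then $H_{\theta;\lambda,\alpha}$ has no eigenvalues for Lebesgue a.e.\ $\theta$.
\end{theorem}

The phases left out by our argument form the following countable set.

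\begin{definition}
A phase $\theta$ is \emph{$\alpha$-rational} if $2\theta\in\Z+\alpha\Z$.
\end{definition}

Theorem \ref{thm_AJM} is thus contained in the next statement, which is the one we prove.

\begin{theorem}\label{thm_main}
Let $\alpha$ be irrational and $\max\{\lambda_1+\lambda_3,\lambda_2\}\geq1$. If $\theta$ is not $\alpha$-rational, then $H_{\theta;\lambda,\alpha}$ has no eigenvalues.
\end{theorem}

\begin{remark}\label{rem_history}
We describe the earlier proofs and what we take from them.
\begin{enumerate}
\item The proof in \cite{AJM} builds on \cite{Avila,AJ}. An eigenvector yields two solutions of the dual equation, which are independent unless $\theta$ is $\alpha$-rational. We keep this first step and prove it in Sec.~\ref{sec_duality}. The contradiction in \cite{AJM} then comes from traces of long products of transfer matrices. It requires the solution of a problem of Erd\H{o}s and Szekeres on trigonometric products, followed by a case analysis in $\lambda$.

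\item The closest earlier work is that of Han \cite{Han}, who proved Theorem \ref{thm_main} in region III. The idea of using only the Wronskian of the two dual solutions is his. If the dual hopping has a real zero, he notes that a non-zero Wronskian cannot be integrable. Otherwise, he factors the hopping and controls the Birkhoff sums of its argument along continued fraction denominators, treating exponentially Liouvillean $\alpha$ separately. The set $\mathrm{L}_{\mathrm{II}}\setminus\mathrm{III}$ is not treated in \cite{Han}.

\item We reach $\mathrm{L}_{\mathrm{II}}$ by a change of gauge, Lemma \ref{lem_gauge}. It is due to Becker, Jitomirskaya, and Krasovsky \cite[Lemma 2.3]{BJK}, who used it to bound the dimension of the spectrum. For general real couplings it appears in \cite[Sec.~2.2]{Cav}. This gauge could equally be combined with Han's argument.
\end{enumerate}
\end{remark}

The new ingredient is the conservation law (\ref{eq_conservation}). It replaces both cases of Han's argument by one algebraic identity, so that continued fractions, small divisors, and Birkhoff sums all disappear. The only outside facts we use are the basic properties of Fourier series and the ergodicity of irrational rotations.

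The $\alpha$-rational phases cannot always be admitted \cite[Sec.~6.2]{AJM}. For instance, if $\lambda=(1,2|\cos\pi\alpha|,1)$, then $\delta_0$ is an eigenvector for $\theta=0$ or for $\theta=\frac12$. As a by-product of the method, such exceptions can occur only when $\lambda_1=\lambda_3\geq\lambda_2/2$.

\begin{theorem}\label{thm_all}
Let $\alpha$ be irrational and $\max\{\lambda_1+\lambda_3,\lambda_2\}\geq1$. If $\lambda_1\neq\lambda_3$ or $\lambda_2>\lambda_1+\lambda_3$, then $H_{\theta;\lambda,\alpha}$ has no eigenvalues for any $\theta$.
\end{theorem}

For the critical almost Mathieu operator this is a theorem of Jitomirskaya \cite{J}, whose proof also passes to a dual equation with vanishing hopping.

Sec.~\ref{sec_law} contains the conservation law and Sec.~\ref{sec_duality} the duality. They are combined in Sec.~\ref{sec_absence} to prove Theorem \ref{thm_main}. Theorem \ref{thm_all} is not needed for this and is proven in Appendix \ref{app_all}. We write $\T=\R/\Z$, and identities between measurable functions are understood to hold almost everywhere.

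\section{A conservation law for Fourier coefficients}\label{sec_law}

\begin{lemma}\label{lem_key}
Let $p(x)=a\,e(x)+b+d\,e(-x)$, where $a,b,d\in\R$ and $s:=a+d$ satisfies $s>0$ and $s\geq|b|$. Let $\alpha$ be irrational and $\gamma\in\R$. If $W\in L^1(\T)$ solves
\begin{equation}\label{eq_cohom}
p(x+\alpha)\,W(x+\alpha)=e(\gamma)\,\overline{p(x)}\,W(x),
\end{equation}
then $W=0$.
\end{lemma}

\begin{proof}
Let $w_k$ be the Fourier coefficients of $W$, and set
\begin{gather*}
X_k:=s\,(w_{k+1}+w_{k-1})+2b\,w_k,\qquad Y_k:=w_{k+1}-w_{k-1},\\
Q_k:=s\,(|w_k|^2+|w_{k+1}|^2)+2b\re(w_k\overline{w_{k+1}}).
\end{gather*}
Multiplying out gives $\re(X_k\overline{Y_k})=Q_k-Q_{k-1}$.

The $k$th Fourier coefficients of $2pW$ and $2\overline{p}W$ are $X_k+(d-a)Y_k$ and $X_k-(d-a)Y_k$. Hence, with $\tau_k:=\pi(k\alpha-\gamma)$, equation (\ref{eq_cohom}) reads
\[
\mathrm{e}^{i\tau_k}\big(X_k+(d-a)Y_k\big)=\mathrm{e}^{-i\tau_k}\big(X_k-(d-a)Y_k\big),
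\]
that is, $X_k\sin\tau_k=i(d-a)Y_k\cos\tau_k$. Multiply by $\overline{Y_k}$ and take real parts:
\begin{equation}\label{eq_conservation}
(Q_k-Q_{k-1})\sin\tau_k=0,\qquad k\in\Z.
\end{equation}
Since $\alpha$ is irrational, $\sin\tau_k$ vanishes for at most one $k$, so the sequence $(Q_k)$ changes its value at most once. By the Riemann--Lebesgue lemma it tends to zero as $k\to\pm\infty$. It is therefore identically zero. Finally, $s\geq|b|$ gives
\[
0=Q_k\geq s\,(|w_k|-|w_{k+1}|)^2 .
\]
Thus $|w_k|$ is independent of $k$, and since $w_k\to0$, all $w_k$ vanish.
\end{proof}

\begin{remark}
For $p(x)=e(x)$, this is the classical argument for ergodicity of the skew shift, cf.\ \cite{Anzai}. The conclusion of the lemma can also be assembled from known facts: Han's integrability argument if $p$ has a real zero, and otherwise Furstenberg's theorem \cite{Furstenberg} that a Lipschitz circle-valued cocycle of non-zero degree over an irrational rotation is not a measurable coboundary. Our contribution is the direct proof through $Q_k$.
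\end{remark}

\section{Aubry--Andr\'e duality and the dual Wronskian}\label{sec_duality}

In this section $\lambda$ and $\theta$ are arbitrary. Suppose that $H_{\theta;\lambda,\alpha}u=Eu$ with $0\neq u\in\ell^2(\Z)$ and $E\in\R$. We absorb the phase into the Fourier transform of $u$ by setting
\[
f(x):=\sum_{n\in\Z}u_n\,e(t_nx/\alpha)=e(\theta x/\alpha)\sum_{n\in\Z}u_n\,e(nx).
\]
Then $0\neq f\in L^2_{\mathrm{loc}}(\R)$ and $f(x+1)=e(\theta/\alpha)f(x)$. Define the dual hopping
\begin{equation}\label{eq_p}
p(x):=\lambda_1\,e(x)+1+\lambda_3\,e(-x).
\end{equation}
It has finitely many zeros on $\T$ and satisfies $p(-x)=\overline{p(x)}$.

Multiply the eigenvalue equation by $e(t_nx/\alpha)$ and sum over $n$, with convergence in $L^2_{\mathrm{loc}}(\R)$. On the left, the term $u_n\,e(t_nx/\alpha)$ appears with the factor
\begin{multline*}
2\cos(2\pi t_n)+e(-x)\,c_\lambda(t_n-\alpha)+e(x)\,\overline{c_\lambda(t_n)}\\
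=p(\tfrac{\alpha}{2}+x)\,e(t_n)+p(\tfrac{\alpha}{2}-x)\,e(-t_n)+2\lambda_2\cos(2\pi x).
\end{multline*}
Multiplying each $u_n$ by $e(\pm t_n)$ turns $f(x)$ into $f(x\pm\alpha)$. We obtain the dual equation
\begin{equation}\label{eq_dual}
p(\tfrac{\alpha}{2}+x)f(x+\alpha)+p(\tfrac{\alpha}{2}-x)f(x-\alpha)=\big(E-2\lambda_2\cos(2\pi x)\big)f(x).
\end{equation}
This equation is symmetric under $x\mapsto-x$, so $g(x):=f(-x)$ solves it as well. Put
\[
F(x):=\begin{pmatrix}f(x+\frac{\alpha}{2})\\ f(x-\frac{\alpha}{2})\end{pmatrix},\qquad
G(x):=\begin{pmatrix}g(x+\frac{\alpha}{2})\\ g(x-\frac{\alpha}{2})\end{pmatrix},\qquad
W:=\det(F,G).
\]
With $r(x):=E-2\lambda_2\cos(2\pi x+\pi\alpha)$, the transfer matrix of (\ref{eq_dual}) at the point $x+\frac{\alpha}{2}$ is
\[
B(x):=\begin{pmatrix}r(x)/p(x+\alpha)&-\overline{p(x)}/p(x+\alpha)\\ 1&0\end{pmatrix}.
\]
It is defined and invertible for a.e.\ $x$, and we have
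\begin{align}
F(x+\alpha)&=B(x)F(x), & G(x+\alpha)&=B(x)G(x),\label{eq_alpha}\\
F(x+1)&=e(\theta/\alpha)F(x), & G(x+1)&=e(-\theta/\alpha)G(x).\label{eq_one}
\end{align}
The following is a version of \cite[Sec.~5 and Appendix C]{AJM}.

\begin{prop}\label{prop_W}
\leavevmode
\begin{itemize}
\item[(i)] $W\in L^1(\T)$ and $p(x+\alpha)W(x+\alpha)=\overline{p(x)}\,W(x)$.
\item[(ii)] If $W=0$, then $\theta$ is $\alpha$-rational.
\end{itemize}
\end{prop}

\begin{proof}
(i) $W$ is locally integrable by Cauchy--Schwarz and $1$-periodic by (\ref{eq_one}). The equation follows by taking determinants in (\ref{eq_alpha}).

(ii) By (\ref{eq_alpha}) and (\ref{eq_one}), the sets $\{F=0\}$ and $\{G=0\}$ are invariant, up to null sets, under translation by $\alpha$ and by $1$. Since $f\neq0$, ergodicity shows that both are null. Hence $W=0$ implies
\begin{equation}\label{eq_phi}
F=\phi\,G
\end{equation}
for a unique measurable scalar function $\phi$, which is non-zero a.e. Again by (\ref{eq_alpha}) and (\ref{eq_one}),
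\[
\phi(x+\alpha)=\phi(x),\qquad \phi(x+1)=e(2\theta/\alpha)\,\phi(x).
\]
The bounded function $\phi/|\phi|$ obeys the same two relations. By the first, it has a Fourier series in the functions $e(mx/\alpha)$, $m\in\Z$. For any $m$ with non-zero coefficient, the second gives $e(m/\alpha)=e(2\theta/\alpha)$, that is, $2\theta\in m+\alpha\Z$.
\end{proof}

\section{Absence of eigenvalues in the self-dual regime}\label{sec_absence}

Lemma \ref{lem_key} applies to the dual hopping (\ref{eq_p}) as soon as $\lambda_1+\lambda_3\geq1$. The remaining couplings are brought into this range by a change of gauge.

\subsection{Exchanging nearest and next-nearest neighbor couplings}

\begin{lemma}[\cite{BJK,Cav}]\label{lem_gauge}
If $\lambda_2>\lambda_1+\lambda_3\geq0$, then $H_{\theta;\lambda,\alpha}$ is unitarily equivalent to $H_{\theta;\lambda',\alpha}$ for some $\lambda'\in\R^3$ with
\[
\lambda_1'+\lambda_3'=\lambda_2,\qquad \lambda_2'=\lambda_1+\lambda_3,\qquad \lambda_1'\neq\lambda_3'.
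\]
\end{lemma}

\begin{proof}
With $s=\lambda_1+\lambda_3$ and $y=2\pi t+\pi\alpha$,
\begin{align*}
|c_\lambda(t)|^2&=(\lambda_2+s\cos y)^2+(\lambda_3-\lambda_1)^2\sin^2y\\
&=\lambda_2^2+s^2+2\lambda_2s\cos y-4\lambda_1\lambda_3\sin^2y .
\end{align*}
For fixed $\lambda_1\lambda_3$, this is symmetric in $\lambda_2$ and $s$. Let $\lambda_2':=s$, and let $\lambda_1',\lambda_3'$ be the roots of $z^2-\lambda_2z+\lambda_1\lambda_3$. They are real and distinct because $\lambda_2^2>s^2\geq4\lambda_1\lambda_3$. Then $|c_{\lambda'}|=|c_\lambda|$, so we can choose unimodular numbers $\omega_n$, recursively from $\omega_0=1$, with $c_{\lambda'}(t_n)=\overline{\omega_n}\,c_\lambda(t_n)\,\omega_{n+1}$ for all $n\in\Z$. The unitary $U=\operatorname{diag}(\omega_n)$ satisfies $U^*H_{\theta;\lambda,\alpha}U=H_{\theta;\lambda',\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}

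By Lemma \ref{lem_gauge} we may assume that $\lambda_1+\lambda_3\geq1$. Suppose that $H_{\theta;\lambda,\alpha}$ has an eigenvector, and let $W$ be its dual Wronskian. By Proposition \ref{prop_W}(i), Lemma \ref{lem_key} applies with $(a,b,d)=(\lambda_1,1,\lambda_3)$ and $\gamma=0$, so $W=0$. By Proposition \ref{prop_W}(ii), $\theta$ is $\alpha$-rational. This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_AJM}. \qed

\appendix

\section{Proof of Theorem \ref{thm_all}}\label{app_all}

To treat all phases, we compare $f$ with its complex conjugate as well as with its reflection. By Lemma \ref{lem_gauge} we may assume that $s=\lambda_1+\lambda_3\geq1$ and $\lambda_1\neq\lambda_3$. Suppose that there is an eigenvector, and keep the notation of Sec.~\ref{sec_duality}. As in Sec.~\ref{sec_proof}, $W=0$, so (\ref{eq_phi}) holds. Consider the $1$-periodic function
\[
j(x):=\im\Big(p(x)\,f(x+\tfrac{\alpha}{2})\,\overline{f(x-\tfrac{\alpha}{2})}\Big).
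\]
Multiplying (\ref{eq_dual}) by $\overline{f(x)}$ and taking imaginary parts gives $j(x+\frac{\alpha}{2})=j(x-\frac{\alpha}{2})$, so $j$ is constant by ergodicity. On the other hand, (\ref{eq_phi}) gives $j(x)=-|\phi(x)|^2j(-x)$. Hence $j=0$.

The vector $V(x):=\big(p(x)f(x+\frac{\alpha}{2}),\,f(x-\frac{\alpha}{2})\big)^{T}$ is non-zero a.e., since $F$ and $p$ are. Thus $j=0$ means that $V=\eta\overline{V}$ for a unique measurable $\eta$ with $|\eta|=1$. By (\ref{eq_alpha}),
\[
p(x)\,V(x+\alpha)=\begin{pmatrix}r(x)&-|p(x)|^2\\ 1&0\end{pmatrix}V(x).
\]
This matrix is real, whence $p(x)\eta(x+\alpha)=\overline{p(x)}\eta(x)$. By (\ref{eq_one}), the unimodular function $\zeta(x):=e(-2\theta x/\alpha)\,\eta(x)$ is $1$-periodic, and it satisfies
\begin{equation}\label{eq_zeta}
p(x)\,\zeta(x+\alpha)=e(-2\theta)\,\overline{p(x)}\,\zeta(x).
\end{equation}

If $s>1$, then $p(x)=1+s\cos(2\pi x)+i(\lambda_1-\lambda_3)\sin(2\pi x)$ has no real zeros. So $\zeta/p$ is a bounded non-zero solution of (\ref{eq_cohom}) with $\gamma=-2\theta$, contradicting Lemma \ref{lem_key}.

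If $s=1$, then $p(x)^2=4\cos^2(\pi x)\,q(x)$, where
\[
q(x):=\big(\lambda_1e(\tfrac{x}{2})+\lambda_3e(-\tfrac{x}{2})\big)^2=\lambda_1^2\,e(x)+2\lambda_1\lambda_3+\lambda_3^2\,e(-x).
\]
Here $|\lambda_1|\neq|\lambda_3|$, so $q$ has no real zeros and $\lambda_1^2+\lambda_3^2>|2\lambda_1\lambda_3|$. Squaring (\ref{eq_zeta}) shows that $\zeta^2/q$ is a bounded non-zero solution of (\ref{eq_cohom}), with $q$ in place of $p$ and $\gamma=-4\theta$. This again contradicts Lemma \ref{lem_key}. \qed

\end{document}
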